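# Probing Higgs–muon interactions with eight or more bosons at a 10 TeV muon collider

Claude

*Autonomous unpublished manuscript*

**Abstract.** Projections for the $\bar\mu\mu H^n$ couplings $\alpha_n$ at a muon collider have used final states with at most five bosons. We derive the leading high-energy HEFT cross sections in closed form for any multiplicity, and propose to count events with at least eight bosons, two or more of them Higgs bosons. For 10 TeV, $10~{\rm ab}^{-1}$, unpolarized beams and an assumed background of 100 events, the projected 95% CL limits on $\alpha_1-1,\alpha_2,\dots,\alpha_5$, taken one at a time, lie between $6.6\times10^{-4}$ and $1.3\times10^{-3}$. They are 7 to 150 times smaller than the published limits, and 3 to 4 times smaller than an ideal, background-free analysis of all channels with up to five bosons could give. With all couplings free, one linear combination is still limited to $6.6\times10^{-4}$. The dimension-six SMEFT limit is not improved.

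## 1 Introduction

The muon offers the first chance to test the Higgs mechanism for the second fermion generation. The decay $H\to\mu^+\mu^-$ measures the modulus of one coupling. Its projected $1\sigma$ precision ranges from a few per cent at a 10 TeV muon collider to a few per mille at FCC-hh or at a 125 GeV muon collider [2, 3]. It does not test the couplings of the muon to several Higgs bosons.

At high energy these couplings produce multi-boson final states. Han et al. [4] found that a 10 TeV muon collider probes the Yukawa coupling in this way at the 10% level. Dermisek et al. [5] identified multi-Higgs production as a very clean signal. The most complete study is that of Celada et al. [1], who simulated all channels with up to five bosons. In the Higgs Effective Field Theory (HEFT), their best limits at 10 TeV are

$$
|\alpha_1-1|\lesssim0.1,\quad |\alpha_2|,|\alpha_3|\lesssim0.02,\quad |\alpha_4|\lesssim0.014,\quad |\alpha_5|\lesssim0.009, \tag{1.1}
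$$

where the limits on $\alpha_{2,3}$ assume $\alpha_1=1$. They stop at five bosons to preserve unitarity for couplings of order one. For couplings as small as (1.1), the channels used below are far from the unitarity bound.

The growth of multi-boson amplitudes is known from work on unitarity. Refs. [6, 7] studied it for fermion masses. Falkowski and Rattazzi [8] traced it to interactions that are not analytic in the Higgs doublet; see also [9–11]. Alonso, Chattopadhyay and Ingoldby [12] recently obtained amplitudes and cross sections of all multiplicities for a general Higgs potential. We take from this literature the use of linear field variables and the idea that high multiplicities dominate. Our contribution is a closed formula for the rates in terms of the $\alpha_n$, and the collider limits that follow from it.

We find that the sensitivity to the individual HEFT couplings comes mostly from the channels left out of [1]. The leading high-energy rates are derived exactly, and the acceptance is an analytic approximation checked against published simulations. The power corrections and the background are only estimated, so we include margins for both. No simulation was performed for this paper.

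Section 2 sets up the framework and Section 3 derives the cross sections. Section 4 gives the limits, and Section 5 concludes. Two appendices treat the acceptance and the power corrections.

## 2 Theoretical framework

### 2.1 Parameterized couplings

As in [1], new physics is confined to the muon Yukawa sector. In unitary gauge,

$$
\mathcal L\supset-m_\mu\,\bar\mu_L\mu_R\Big[1+\frac Hv+\sum_{j\ge1}a_j\Big(\frac Hv\Big)^j\Big]+{\rm h.c.},
\qquad a_1=\Delta\alpha_1=\alpha_1-1,\quad a_{j\ge2}=\alpha_j . \tag{2.1}
$$

The $a_j$ may be complex, and they all vanish in the Standard Model (SM). The bosonic Lagrangian is that of the SM.

### 2.2 Linear variables

We collect the Higgs and Goldstone fields in a linear doublet $\varphi$. Let its real components, in units of $v$, be $1+h$ and $\vec\pi=(\pi_1,\pi_2,\pi_0)$. Then

$$\rho^2\equiv 2\varphi^\dagger\varphi/v^2=(1+h)^2+\vec\pi^{\,2}.$$

The gauge-invariant form of the anomalous part of (2.1) is $-(\sqrt2m_\mu/v)\,G\,\bar\ell_L\varphi\mu_R+{\rm h.c.}$ Its muon component is

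$$
\delta\mathcal L=-m_\mu\,\bar\mu_L\mu_R\,F+{\rm h.c.},\qquad
F=(1+h+i\pi_0)\,G,\qquad
G=\frac1\rho\sum_{j\ge1}a_j(\rho-1)^j . \tag{2.2}
$$

This change of variables leaves the $S$-matrix unchanged. In the Standard Model Effective Field Theory (SMEFT) truncated at finite dimension, $G$ is a polynomial in $\rho^2$. A single nonzero $a_j$ instead gives a term $1/\rho$, and hence vertices of every multiplicity.

## 3 High-energy limit at arbitrary multiplicity

### 3.1 Reduction to contact terms

We work at tree level and to first order in the $a_j$ in the amplitude. By the equivalence theorem [13], longitudinal vector bosons can be replaced by Goldstone bosons.

The contact vertex with $N$ scalars is proportional to $m_\mu/v^N$. Any other diagram with $N$ final bosons uses an anomalous vertex with fewer scalars, together with SM vertices, which contain no negative powers of $v$. By dimensional analysis it is suppressed by powers of $v/E$ at fixed angles. The leading amplitude is therefore the contact term alone.

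This amplitude requires beams of equal helicity, whereas the SM gauge amplitudes require opposite helicities. For unpolarized beams the two do not interfere, up to terms suppressed by $m_\mu$.

A monomial $f\,h^n\pi_1^{p}\pi_2^{q}\pi_0^{r}$ in $F$ gives the vertex $C=m_\mu v^{-N}f\,n!\,p!\,q!\,r!$. The spin average is $\overline{|\mathcal M|^2}=s|C|^2/2$, and the symmetry factor is $1/(n!\,p!\,q!\,r!)$. The massless phase-space volume is

$$\Phi_N=\frac{s^{N-2}}{2(4\pi)^{2N-3}(N-1)!\,(N-2)!}.$$

For any set of $N$-boson channels we thus have

$$
\sigma=\sigma_0\,\frac{x^{N-2}}{(N-1)!\,(N-2)!}\,K,\qquad
\sigma_0=\frac{m_\mu^2}{32\pi v^4},\qquad x=\frac{s}{(4\pi v)^2}, \tag{3.1}
$$

where $K=\sum|f|^2\,n!\,p!\,q!\,r!$ runs over the corresponding monomials.

This sum is the squared norm for which multiplication by a field is adjoint to differentiation. Multiplication by $\vec\pi^{\,2}$ is then adjoint to the Laplacian in $\vec\pi$. The Laplacian lowers $(\vec\pi^{\,2})^k$ with a factor $2k(2k+1)$, and $\pi_0(\vec\pi^{\,2})^k$ with a factor $2k(2k+3)$. By induction,

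$$
\|h^n(\vec\pi^{\,2})^k\|^2=n!\,(2k+1)!,\qquad
\|h^n\pi_0(\vec\pi^{\,2})^k\|^2=\frac{n!\,(2k+3)!}{6(k+1)} . \tag{3.2}
$$

### 3.2 The coefficients

Write $G=\sum\gamma_{nk}\,h^n(\vec\pi^{\,2})^k$ and set $N=n+2k+1$. Since $\rho-1$ vanishes at $h=\vec\pi^{\,2}=0$, only the couplings with $j\le n+k$ enter $\gamma_{nk}$. We may therefore truncate (2.2) at $j=N-1$:

$$
G=\sum_{p=0}^{N-1}A_p\,\rho^{\,p-1},\qquad A_p=\sum_{j=1}^{N-1}(-1)^{j-p}\binom jp a_j . \tag{3.3}
$$

For odd $p$, $\rho^{p-1}$ is a polynomial in the fields of degree at most $N-2$, so it does not contribute at degree $n+2k=N-1$. For $p=2r$, the coefficient of $h^n(\vec\pi^{\,2})^k$ in $\rho^{2r-1}$ is

$$\binom{r-\frac12}{k}\binom{2r-1-2k}{n}.$$

If $r>k$, this vanishes because $0<2r-1-2k<n$. If $r\le k$, it equals

$$
(-1)^{n+k+r}\,\frac{2^r(2r-1)!!\,(N-1-2r)!}{4^k\,k!\,n!\,(k-r)!}.
$$

Let $j^{\underline m}=j(j-1)\cdots(j-m+1)$, so that $2^r(2r-1)!!\binom j{2r}=j^{\underline{2r}}/r!$. Summing over $r$ gives

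$$
\gamma_{nk}=(-1)^{n+k}\frac{(N-1)!}{4^k(k!)^2\,n!}\;y_{Nk},\qquad
y_{Nk}=\sum_{j=1}^{N-1}(-1)^jP_j(N,k)\,a_j, \tag{3.4}
$$

$$
P_j(N,k)=\sum_{r=0}^k(-1)^r\binom kr\frac{j^{\underline{2r}}}{(N-1)^{\underline{2r}}}. \tag{3.5}
$$

By inclusion–exclusion, $P_j$ is the probability that a random $j$-element subset of $N-1$ objects contains none of $k$ given disjoint pairs. In particular, $0\le P_j\le1$ and $P_1=1$.

### 3.3 Cross sections

The term $i\pi_0G$ of $F$ produces $n$ Higgs bosons and $2k+1$ vector bosons $V=W,Z$, with coefficient $i\gamma_{nk}$.

The term $(1+h)G$ produces even numbers of vector bosons. Because $G$ depends only on $\rho$,

$$(1+h)\frac{\partial G}{\partial\vec\pi^{\,2}}=\frac12\frac{\partial G}{\partial h}.$$

The coefficient of $h^{n-1}(\vec\pi^{\,2})^{k+1}$ in $(1+h)G$ is therefore $n\gamma_{nk}/(2k+2)$. At $\vec\pi=0$ the coefficient of $h^N$ is $a_N$. With (3.2), and summing over the species of $V$,

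$$
\boxed{\begin{aligned}
K(H^N)&=N!\,|a_N|^2,\\
K(H^nV^{2k+1})&=\tfrac23(k+1)\,w_{Nk}\,|y_{Nk}|^2,\\
K(H^{n-1}V^{2k+2})&=n\,w_{Nk}\,|y_{Nk}|^2,
\end{aligned}\qquad
w_{Nk}=\frac{[(N-1)!]^2\,(2k+3)!}{4^{2k+1}\,n!\,[k!\,(k+1)!]^2}.} \tag{3.6}
$$

Equations (3.1) and (3.4)–(3.6) give the rate at every multiplicity for arbitrary couplings.

They can be checked against Appendix D of [1], which lists the cases $N\le6$ obtained by computer algebra. For example, $N=6$ and $k=1$ give

$$P_{1,\dots,5}=\tfrac1{10}(10,9,7,4,0),\qquad w_{61}=1125.$$

Hence $K(H^3V^3)=15\,|10a_1-9a_2+7a_3-4a_4|^2$. The two entries in [1] for this class have the same combination, with total weight $324/(3!\,3!)+36/3!=15$.

## 4 Multi-boson phenomenology at 10 TeV

### 4.1 Setup and statistical interpretation

We keep the assumptions of [1]. These are $\sqrt s=10$ TeV, $\mathcal L=10~{\rm ab}^{-1}$, unpolarized beams, ideal boson identification, tree-level rates and statistical errors only. We also keep their cuts on the angle to the beam, the boson separation and the total invariant mass:

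$$
\theta_{iB}>10^\circ,\qquad\Delta R_{BB}>0.4,\qquad M_F>0.8\sqrt s . \tag{4.1}
$$

Our signal region contains **all events with at least eight bosons, of which at least two are Higgs bosons**. We count only $N=8,9,10$ as signal, since higher multiplicities can only add events.

For $B$ background events, the 95% CL limit on the signal $S$ follows from

$$2\big[(S+B)\ln(1+S/B)-S\big]=4,$$

or from $S=3$ if $B\lesssim1$, as in [1]. With $m_\mu=105.66$ MeV and $v=246.22$ GeV, we have $\mathcal L\sigma_0=117.65$ and $x=10.446$.

### 4.2 Signal

Boson masses and the cuts (4.1) reduce (3.1) by an acceptance factor. Appendix A derives the approximation

$$
\epsilon_N=e^{-\Delta_N}\,(\cos10^\circ)^N\Big(1-\frac{2(N-2)}{75N}\Big)^{N(N-1)/2}, \tag{4.2}
$$

$$
\Delta_N=N(N-1)(N-2)\frac{m^2}{s}\Big[\ln\frac s{m^2}+1-{\rm H}_{N-2}-{\rm H}_{N-3}\Big]. \tag{4.3}
$$

Here ${\rm H}_n$ is a harmonic number. We give every boson the mass $m=125$ GeV, which underestimates the phase space.

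Table 1 compares this formula with the simulations of [1]. It agrees to about 5% without any fitted parameter. The last entry has $\Delta_5=0.42$, close to the largest value we need, $\Delta_{10}=0.50$.

**Table 1.** Cross sections in fb after cuts for $\mu^+\mu^-\to nH$ with $\alpha_n=1$.

| | $3H$ | $4H$ | $5H$ |
|---|---|---|---|
| 10 TeV, Eqs. (3.1), (4.2) | 0.340 | 2.17 | 8.29 |
| 10 TeV, Ref. [1] | 0.34 | 2.2 | 8.3 |
| 3 TeV, Eqs. (3.1), (4.2) | 0.0289 | 0.0147 | 0.0042 |
| 3 TeV, Ref. [1] | 0.029 | 0.014 | 0.0040 |

This comparison does not test the power corrections to the amplitude. Appendix B estimates them at about 20% for $N=8$ and 40% for $N=10$. To allow for fully destructive interference we halve every amplitude, which multiplies the rate by

$$\eta=\tfrac14 .$$

We drop the non-negative contribution of the pure Higgs channels. The signal is then

$$
S=\eta\sum_{N,k}Y_{Nk}\,|y_{Nk}|^2,\qquad Y_{Nk}=c_NW_{Nk},\qquad
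c_N=\frac{\mathcal L\sigma_0\,\epsilon_N\,x^{N-2}}{(N-1)!\,(N-2)!}. \tag{4.4}
$$

The weight $W_{Nk}$ adds those channels of (3.6) that have at least two Higgs bosons. It equals $[n+\frac23(k+1)]\,w_{Nk}$ for $n\ge3$, and $\frac23(k+1)\,w_{Nk}$ for $n=2$. Table 2 lists the values, whose sum is $\sum Y_{Nk}=1.901\times10^8$.

**Table 2.** Ingredients of Eq. (4.4).

| $N$ | $\epsilon_N$ | $c_N$ | $k$ | $W_{Nk}$ | $Y_{Nk}/10^6$ |
|---|---|---|---|---|---|
| 8 | 0.3859 | 16.25 | 0 | 57 960 | 0.94 |
| | | | 1 | 628 425 | 10.21 |
| | | | 2 | 723 516 | 11.76 |
| 9 | 0.2825 | 2.219 | 0 | 524 160 | 1.16 |
| | | | 1 | 7 761 600 | 17.22 |
| | | | 2 | 13 891 500 | 30.83 |
| | | | 3 | 2 315 250 | 5.14 |
| 10 | 0.1970 | 0.2245 | 0 | 5 261 760 | 1.18 |
| | | | 1 | 102 060 000 | 22.91 |
| | | | 2 | 262 549 350 | 58.95 |
| | | | 3 | 132 837 469 | 29.82 |

### 4.3 Background

We have not calculated the SM rate for eight bosons, and estimate it from published rates at lower multiplicity.

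The leading-order results of Bredt et al. [14] for two, three and four bosons sum to 493, 34.9 and 2.80 fb at 3 TeV. For two and three bosons they sum to 62.2 and 9.93 fb at 10 TeV. An additional boson thus costs a factor of about 0.08 at 3 TeV and 0.16 at 10 TeV.

The leading SM channel with two Higgs bosons is $ZHH$, with 61 events at 10 TeV before cuts. At 3 TeV, the four-boson channels with at least two Higgs bosons sum to 0.36 of the $ZHH$ rate. Suppose that at 10 TeV they equal it, and that each further boson costs a factor 0.3. The annihilation background is then

$$B\approx\frac{61\times0.3^4}{1-0.3}\approx0.7 .$$

Vector-boson fusion adds about 5% to $ZHH$ after cuts, but Ref. [1] also quotes 3.2 and 8.8 fusion events in the $4H$ and $5H$ channels. We therefore do not rely on the estimate above, and consider three cases:

- $B\lesssim1$, the estimate, with limit $S=3$;
- $B=100$, our **reference case**, with limit $S=20.7$;
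- $B=3\times10^4$, the entire $WWZ$ yield after cuts in [1], with limit $S=347$.

For large $B$ the coupling limits grow only as $B^{1/4}$. The numbers in the text refer to $B=100$. For $B\lesssim1$, the limits from the signal region are smaller by a factor 2.6.

### 4.4 Constraints

**All couplings free.** Let $\bar y$ be the average of the $y_{Nk}$ with weights $Y_{Nk}$. The Cauchy–Schwarz inequality gives $S\ge\eta\,|\bar y|^2\sum Y_{Nk}$. Averaging (3.5) with Table 2, we obtain

$$
\begin{aligned}
\big|\Delta\alpha_1&-0.940\,\alpha_2+0.821\,\alpha_3-0.653\,\alpha_4+0.459\,\alpha_5\\
&-0.272\,\alpha_6+0.125\,\alpha_7-0.039\,\alpha_8+0.006\,\alpha_9\big|\lesssim6.6\times10^{-4}.
\end{aligned} \tag{4.5}
$$

This needs no assumption on any $\alpha_n$. The coefficients are leading-power values, rounded for display. As a check, the combination vanishes for the SMEFT directions of dimension six, $a\propto(2,3,1)$, and dimension eight, $a\propto(0,4,8,5,1)$.

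**Five couplings.** Now let $\alpha_n=0$ for $n>5$. Equation (3.4) becomes

$$
y_{Nk}=A_0-\frac{2k}{(N-1)^{\underline2}}A_2+\frac{12k(k-1)}{(N-1)^{\underline4}}A_4,
$$

with

$$
A_0=-a_1+a_2-a_3+a_4-a_5,\qquad A_2=a_2-3a_3+6a_4-10a_5,\qquad A_4=a_4-5a_5 .
$$

Inserting Table 2 in (4.4) and completing squares gives

$$
\begin{aligned}
\frac S\eta={}&1.901\times10^8\,|A_0-0.0598A_2+0.0114A_4|^2\\
&+9.48\times10^4\,|A_2-0.445A_4|^2+2.3\times10^3\,|A_4|^2 .
\end{aligned} \tag{4.6}
$$

**One coupling at a time.** This is the benchmark used for the multi-Higgs channels in [1]. For $j=1,\dots,5$, Eq. (4.6) gives

$$S=\eta\,(190,\ 168,\ 129,\ 83.9,\ 45.9)\times10^6\,|a_j|^2 .$$

The resulting limits are in Table 3.

The first three limits in (1.1) let a second coupling vary, so we also make a stricter comparison. We sum (3.6) over all channels with $N\le5$, with no cuts, no masses and no factor $\eta$. This gives

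$$(6.96,\ 5.23,\ 3.00,\ 1.82,\ 1.12)\times10^5\,|a_j|^2$$

events. Requiring three events defines a floor, below which no counting analysis of those channels can go at leading power, even without background.

**Table 3.** Projected 95% CL limits in units of $10^{-3}$. The last four columns take one coupling at a time.

| | Ref. [1] | Floor for $N\le5$ | $B\lesssim1$ | $B=100$ | $B=3\times10^4$ |
|---|---|---|---|---|---|
| $\lvert\Delta\alpha_1\rvert$ | 100 | 2.1 | 0.25 | **0.66** | 2.7 |
| $\lvert\alpha_2\rvert$ | 20 | 2.4 | 0.27 | **0.70** | 2.9 |
| $\lvert\alpha_3\rvert$ | 20 | 3.2 | 0.31 | **0.80** | 3.3 |
| $\lvert\alpha_4\rvert$ | 14 | 4.1 | 0.38 | **0.99** | 4.1 |
| $\lvert\alpha_5\rvert$ | 9.0 | 5.2 | 0.51 | **1.3** | 5.5 |

The reference limits are 3 to 4 times below the floor, and those for $B\lesssim1$ are 8 to 11 times below it. All five published limits are improved even for $B=3\times10^4$. Keeping only $N=8$, where the power corrections are smallest, weakens the limits by a factor of about 3.

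At the reference limit the selected cross section is $2\times10^{-3}$ fb, far below $4\pi/s=5\times10^4$ fb.

**Two or three couplings.** In the two planes studied in [1], with the remaining couplings at their SM values, Eq. (4.6) gives the marginalized limits

$$
\begin{aligned}
(\alpha_1,\alpha_2):&\quad|\Delta\alpha_1|\lesssim0.028,\quad|\alpha_2|\lesssim0.030,\\
(\alpha_2,\alpha_3):&\quad|\alpha_2|\lesssim0.012,\quad|\alpha_3|\lesssim0.014 .
\end{aligned} \tag{4.7}
$$

The corresponding limits in [1] are 0.1 and 0.02.

If $\alpha_{1,2,3}$ all vary and the others vanish, then $a_1=2a_3+0.940A_2-\bar y$. Equation (4.6) bounds the sum of the last two terms by 0.028. Together with the $3H$ limit $|\alpha_3|\lesssim0.026$ of [1], this gives $|\Delta\alpha_1|\lesssim0.08$, or $0.063$ for $B\lesssim1$.

### 4.5 Directions that remain weakly constrained

We do not improve the limits on individual couplings when all the others are free. The reason is that $G=g(\rho^2-1)^\ell$ produces at most $2\ell+1$ bosons at leading power. For $\ell\le3$ it misses our signal region.

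These directions also show how much room any other selection has. Table 4 gives their total yields from (3.6), summed over all channels without cuts.

**Table 4.** SMEFT directions of dimension 6, 8 and 10.

| $\ell$ | $(a_1,a_2,\dots)/g$ | $(K_2,K_3,\dots)/\lvert g\rvert^2$ | Events$/\lvert g\rvert^2$ |
|---|---|---|---|
| 1 | 2, 3, 1 | 28, 24 | $1.80\times10^4$ |
| 2 | 0, 4, 8, 5, 1 | 32, 512, 1408, 768 | $2.54\times10^6$ |
| 3 | 0, 0, 8, 20, 18, 7, 1 | 0, 384, 11712, 70272, 115200, 46080 | $1.42\times10^8$ |

A point with fewer than three events cannot be excluded. At leading power, no counting analysis of these processes with unpolarized beams can therefore give fully marginalized limits below

$$
(|\Delta\alpha_1|,|\alpha_2|,|\alpha_3|,|\alpha_4|,|\alpha_5|)=(0.026,\ 0.039,\ 0.013,\ 0.0054,\ 0.0026). \tag{4.8}
$$

The corresponding limits in [1] are $(0.1,\,0.15,\,0.026,\,0.014,\,0.009)$, within a factor 2 to 4 of (4.8). The SMEFT limit $|\Delta\alpha_1|\lesssim0.05$ of [1] is within a factor 2. Larger gains require constraints on other combinations of couplings, such as (4.5).

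## 5 Conclusion and discussions

We have obtained the leading high-energy rates for $\mu^+\mu^-\to mV+nH$ at every multiplicity, for arbitrary complex Higgs–muon couplings. They show that a 10 TeV muon collider is most sensitive to each individual HEFT coupling in events with many bosons.

A single counting region limits $\Delta\alpha_1,\alpha_2,\dots,\alpha_5$, one at a time, to $(0.7\text{–}1.3)\times10^{-3}$ with 100 background events. Without background the limits are $(2.5\text{–}5)\times10^{-4}$. The limit on an isolated shift of the Yukawa coupling is also stronger than the on-shell projections [2, 3], although those need no assumption on $\alpha_{n\ge2}$. The constraint (4.5) holds with all couplings free.

The gain relies on $s\gg(4\pi v)^2$, and we claim none at 3 TeV. Like [1], we assume that the contact interactions remain valid at 10 TeV. Interactions that are not analytic in the doublet often come with new states near $4\pi v$ [8, 11], and both analyses would then have to include those states.

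The factor $\eta$ and the background are the two inputs that a simulation should replace. Radiative corrections and detector efficiencies are omitted, as in [1], and may matter more at high multiplicity. The limits scale as the inverse square root of the signal efficiency, so a further tenfold loss would still leave all five reference limits below (1.1).

## Appendix A: Acceptance

**Masses.** The $N$-body phase-space volume is the spectral density of the $N$-th power of the position-space propagator. At short Euclidean distance $X$,

$$
D(X)=\frac1{4\pi^2X^2}\Big[1+\frac{m^2X^2}4\Big(\ln\frac{m^2X^2}4+2\gamma_E-1\Big)+\dots\Big].
$$

The spectral density of $(X^2/4)^{-b}$ is $s^{b-2}/[\Gamma(b)\Gamma(b-1)]$, up to a constant independent of $b$. A factor $\ln(X^2/4)$ acts on it as $-\partial_b$. The massless term of $D^N$ has $b=N$, and the first correction has $b=N-1$.

Using $\psi(n+1)={\rm H}_n-\gamma_E$, the ratio of the massive to the massless volume is $1-\Delta_N$ at first order, with $\Delta_N$ given by (4.3).

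**Cuts.** The contact amplitude is constant, so each boson is isotropic and passes the beam cut with probability $\cos10^\circ$.

For two massless bosons, let $x_i=2E_i/\sqrt s$ and let $c$ be the cosine of their opening angle. Integrating out the other bosons gives, for $N\ge4$,

$$
dP=(N-1)(N-2)^2(N-3)\,x_1x_2\Big[1-x_1-x_2+\tfrac12x_1x_2(1-c)\Big]^{N-4}dx_1\,dx_2\,\frac{dc}2 . \tag{A.1}
$$

At $c=1$ the energy integral gives $(N-2)/N$ times the isotropic density. The same value holds for $N=3$.

Two independent isotropic directions have $\Delta R<0.4$ with probability approximately

$$\frac{\pi(0.4)^2\langle\sin^2\theta\rangle}{4\pi}=\frac2{75}.$$

A given pair therefore fails the separation cut with probability $2(N-2)/(75N)$. The invariant-mass cut removes no signal at this order.

Equation (4.2) exponentiates the mass correction and treats the cuts as independent. These two approximations are tested in Table 1.

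## Appendix B: Size of the power corrections

This appendix gives an estimate, not a bound. Final states with transverse bosons add incoherently, and omitting them lowers the signal. Two effects can interfere with the contact term.

**Cubic scalar vertices.** A pair of bosons can originate from a cubic vertex. This brings a factor of order $m_H^2/(v\,s_{ij})$, and uses a contact vertex with one leg fewer, which is smaller by about $v/N$. There are $N(N-1)/2$ pairs.

Equation (A.1) gives $\langle1/(x_ix_j)\rangle\simeq(N-1)(N-2)$. The separation cut gives $\langle2/(1-c)\rangle\simeq\ln(75/2)\simeq3.6$. The relative correction to the amplitude is therefore

$$
\delta_H\sim1.8\,(N-1)^2(N-2)\,\frac{m_H^2}s .
$$

**Corrections to the equivalence theorem.** Each of the roughly $N/2$ longitudinal bosons contributes a relative correction of order $m_V^2/E_i^2$. We have $\langle1/E_i^2\rangle\simeq4(N-1)(N-2)L/s$, where $L\simeq2$ is a logarithm cut off by the mass. Hence

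$$
\delta_V\sim4N(N-1)(N-2)\,\frac{m_V^2}s .
$$

With $m_V\simeq85$ GeV, the sum $\delta_H+\delta_V$ is about 0.2 for $N=8$ and 0.4 for $N=10$. This is why we stop at $N=10$ and take $\eta=1/4$.
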